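\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Ric{\operatorname{Ric}} \def\II{\operatorname{II}}
\def\dv{\operatorname{div}} \def\avg{\operatorname{avg}}
\def\E{\mathbb E} \def\R{\mathbb R} \def\e{\mathrm e} \def\vd{\mathrm d}
\def\la{\langle} \def\ra{\rangle} \def\nt{\nabla^{\top}}

\begin{document}
\title[Non-convex boundary: the critical dimension]{The critical dimension for functional inequalities on manifolds with non-convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dimensions $d\le 9$, gradient estimates, Harnack inequalities and spectral gap bounds for the Neumann semigroup follow from lower bounds on the Ricci curvature and the second fundamental form, provided the non-convexity is small compared with the ratio of volume to boundary area at a single scale. No collar, rolling ball, upper curvature bound or non-collapsing condition is needed. In every dimension $d\ge10$ this is false.
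\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth, connected, metrically complete Riemannian manifold of dimension $d\ge2$ with boundary $\partial M$ and distance $\rho$. We write $\nu$ for the outward unit normal, $f_\nu$ for the normal derivative of $f$, and $\II(X,Y)=\la\nabla_X\nu,Y\ra$. Let $X_t$ be the reflecting diffusion generated by $\Delta$, with boundary local time $l_t$ and semigroup $P_t$. If $M$ is compact, $\Ric\ge-K$ and $\II\ge-\sigma$, then Hsu's formula \cite{Hsu} gives
\begin{equation}\label{hsu}
|\nabla P_tf|(x)\le \E^x\big[\e^{Kt+\sigma l_t}|\nabla f|(X_t)\big].
\end{equation}
For $\sigma=0$ nothing but curvature enters. For $\sigma>0$ one has to control the local time, or to find a controlled function $\phi$ such that $\partial M$ is convex under $\phi^{-2}g$.

This is usually done in a collar of the boundary. R.~Chen \cite{Chen} and J.~Wang \cite{JW} assume an interior rolling ball, as do more recent papers such as \cite{RW,FLZ}. F.-Y.~Wang \cite{W07,Wbook} and Cheng, Thalmaier and Thompson \cite{CTT} derive many functional inequalities from the existence of $\phi$; see also \cite{CL}. To construct $\phi$, they bound $\II$ and the sectional curvature from above and require the distance to $\partial M$ to be smooth in a collar of given width. Other work treats the boundary curvature as a measure \cite{St20,ERST}. Closest to us, Bormann and Tewodrose \cite{BT} obtain doubling, Poincar\'e and spectral gap estimates from a Dynkin condition, which in our setting means that $\sigma\sup_x\E^xl_t$ is small. It remains to decide when the geometry forces this smallness.

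We show that the answer depends on the dimension. Suppose that $M$ is compact with diameter $D$ and $\Ric\ge0$, and put
$$\varepsilon=\sigma D\Big(1+D\,\frac{|\partial M|}{|M|}\Big).$$
If $d\le9$ and $\varepsilon$ is below a dimensional constant, then $\sigma\sup_x\E^xl_{D^2}\le C\varepsilon$ (see Theorem \ref{main}). Consequently $\phi$ exists with $\|\log\phi\|_\infty\le C\varepsilon$, and the first non-zero Neumann eigenvalue satisfies
$$\lambda_1\ge(1-C\varepsilon)\,\pi^2/D^2$$
(see Corollary \ref{cor}). Thus diameter, volume and boundary area exclude narrow necks at all scales. Theorem \ref{main} also covers non-compact manifolds and negative Ricci bounds. For each $d\ge10$, on the other hand, there are manifolds with $\varepsilon\to0$ and $\lambda_1D^2\to0$ (see Theorem \ref{ten}).

The threshold comes from the number
$$p_d=\tfrac12\big(1+\sqrt{d-1}\big),$$
which is less than $2$ exactly when $d<10$. For motivation, think of a thin convex region of thickness $\omega$ over a $(d-1)$-dimensional base. Along a family of base geodesics with Jacobian $j^{d-2}$ one has $\omega''/\omega+(d-2)j''/j\le0$. By Hardy's inequality, $\omega$ cannot vanish faster than $t^{p_d}$ at an endpoint. Non-convexity of size $\sigma$ is felt only where $\omega\lesssim\sigma t^2$. Most of our work goes into a rigorous version of the first statement, Theorem \ref{comp}. It has to hold on incomplete domains, since at the outset nothing is known about the geometry near a possible neck.

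Section 2 contains the main results and the functional inequalities. The comparison theorem is proved in Section 3. In Section 4 it is used to estimate the local time, which yields $\phi$. Section 5 gives the examples.

\section{Functional inequalities}

\subsection{Local time estimates}
We write $|\cdot|$ for both volume and area.
\smallskip

\noindent{\bf Assumption (B)} There are constants $K,\sigma\ge0$, $R>0$ and $\Lambda\ge1/R$ such that $\Ric\ge-K$, $\II\ge-\sigma$ and
$$|\partial M\cap B(x,2R)|\le\Lambda\,|B(x,R)|,\qquad x\in M.$$
We then put $\varepsilon=\sigma\Lambda R^2$.
\smallskip

For compact $M$ one may take $R=D$ and $\Lambda=D^{-1}+|\partial M|/|M|$.

\begin{theorem}\label{main}
Let $d\le9$, $p\in(p_d,2)$ and $\kappa\ge0$. There are $\varepsilon_0,C>0$, depending only on $d,p,\kappa$, with the following property. If {\bf(B)} holds with $KR^2\le\kappa$ and $\varepsilon\le\varepsilon_0$, then $X_t$ is non-explosive and
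$$\sup_{x\in M}\E^xl_t\le C\Lambda R^p\,t^{1-p/2},\qquad 0<t\le R^2.$$
\end{theorem}

\begin{theorem}\label{ten}
For each $d\ge10$ there are compact $d$-dimensional manifolds $M_i$ with $\Ric>0$, $\II\ge-\sigma_i$ and diameter $D_i$ such that
$$\sigma_iD_i\big(1+D_i|\partial M_i|/|M_i|\big)\to0\quad\text{and}\quad\lambda_1(M_i)D_i^2\to0.$$
\end{theorem}

\begin{remark}
Smallness of $\varepsilon$ is needed even for $d=2$. On the planar domains $\{|x|\le1,\ |y|\le a+x^2\}$, with corners rounded, $\varepsilon$ stays bounded and $\lambda_1\to0$ as $a\to0$.
\end{remark}

\subsection{Gradient estimates, Harnack inequalities and spectral gap}
For a measure $\mu=\e^{-V}\mathrm{vol}$ and a real number $n>d$, put
$$L=\Delta-\nabla V,\quad \Ric_\infty=\Ric+\nabla^2V,\quad\Ric_n=\Ric_\infty-\frac{\vd V\otimes \vd V}{n-d},\quad\mathcal H=\operatorname{tr}\II-V_\nu.$$
For an open set $\Omega$ with exit time $\mathsf T_\Omega$, let $k(\Omega,t)=\sup_{x\in\Omega}\E^xl_{t\wedge\mathsf T_\Omega}$. The next lemma is a local form of the construction in \cite{CMT,BT}.

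\begin{lemma}\label{conf}
Let $\Ric\ge-K$, $\II\ge-\sigma$ and $n>d$. There are $\delta_0,C>0$, depending only on $d,n$, such that the following holds. If $\delta:=\sigma k(\Omega,S^2)\le\delta_0$, then some $\psi\in C^\infty(\Omega)$ satisfies
$$0\le\psi\le C\delta\le10^{-3},\qquad\psi_\nu\ge d\sigma,\qquad\Delta\psi+2|\nabla\psi|^2\le C\delta/S^2.$$
The metric $\e^{2\psi}g$ with the measure $\e^{2\psi}\mathrm{vol}$ has generator $\e^{-2\psi}\Delta$ and satisfies $\Ric_n\ge-K-C\delta/S^2$, $\II\ge0$ and $\mathcal H\ge0$.
\end{lemma}

\begin{proof}
Let $G(x)=\sigma\E^x\int_0^{\mathsf T_\Omega}\e^{-t/S^2}\vd l_t$. By the Markov property $G\le2\delta$. Moreover $G$ is a weak, hence smooth, solution of $\Delta G=G/S^2$, $G_\nu=\sigma$ in $\Omega$. Put
$$c_0=\max\Big\{2,\frac{(d-2)(n-2)}{n-d}\Big\},\qquad\psi=c_0^{-1}\log(1+2dc_0G).$$
For small $\delta$ we get $\psi_\nu\ge d\sigma$ and $\Delta\psi+c_0|\nabla\psi|^2\le4d\delta/S^2$. The new structure has $V=(d-2)\psi$. By the formulas for a conformal change (cf.\ \cite{St18}), its tensor $\Ric_n$ equals
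$$\Ric-(\Delta\psi)g-\frac{(d-2)(n-2)}{n-d}\,\vd\psi\otimes\vd\psi.$$
Its principal curvatures are at least $\e^{-\psi}(\psi_\nu-\sigma)$, and $\mathcal H=\e^{-\psi}(\operatorname{tr}\II+\psi_\nu)$.
\end{proof}

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{main}, with $\varepsilon_0$ decreased if necessary, the following hold with constants depending only on $d,p,\kappa$ (and on $q$ in {\rm(ii)}).
\begin{enumerate}[\rm(i)]
\item There is a smooth $\phi$ with $\inf\phi=1$, $\|\phi\|_\infty\le\e^{C\varepsilon}$, $\II\ge(\log\phi)_\nu$ and
$$\Ric+\Delta\log\phi-2|\nabla\log\phi|^2\ge-K-C\varepsilon/R^2.$$
\item For $q>1$, $t>0$ and $f\in C_b^1(M)$,
$$|\nabla P_tf|\le\exp\Big(Kt+C_q\varepsilon\big[(t/R^2)^{1-p/2}+t/R^2\big]\Big)\,(P_t|\nabla f|^q)^{1/q}.$$
\item Volume doubling, the Poincar\'e inequality and the parabolic Harnack inequality hold up to scale $R$. For $t\le R^2$ the Neumann heat kernel satisfies
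$$\frac{\e^{-C\rho(x,y)^2/t}}{C|B(x,\sqrt t)|}\le p_t(x,y)\le\frac{C\e^{-\rho(x,y)^2/(Ct)}}{|B(x,\sqrt t)|}.$$
\item If $M$ is compact and $R=D$, then $\lambda_1\ge(1-C\varepsilon)\pi^2/D^2-K/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Scale so that $R=1$ and apply Lemma \ref{conf} with $\Omega=M$, $S=1$ and $n=d+1$. Then $\phi=\e^{\sup\psi-\psi}$ gives (i).

The new structure is complete, has convex boundary and satisfies $\Ric_n\ge-K'$ with $K'=K+C\varepsilon$. So it satisfies doubling and the Poincar\'e inequality. Both pass to $g$, and (iii) follows from \cite{SC,St96}. If its diameter is $D'<\infty$, its spectral gap is at least that of $\partial_t^2+K't\,\partial_t$ on $[-D'/2,D'/2]$ (see \cite{BQ}), hence at least $\pi^2/D'^2-K'/2$. Its Dirichlet form is that of $g$, its measure is larger, and $D'\le\e^{C\varepsilon}D$. This proves (iv).

For $f\in C_c^\infty(M)$, the function $v=|\nabla P_tf|$ weakly satisfies $\partial_tv\le\Delta v+Kv$ and $v_\nu\le\sigma v$. Hence $\e^{-K't-\psi}v$ is an $L^2$ subsolution of the Neumann heat equation of $(M,g,\e^{2\psi}\mathrm{vol})$. By completeness it is at most $\|\nabla f\|_\infty$. By approximation, $\nabla P_tf$ is bounded locally uniformly in $t$ for all $f\in C_b^1(M)$. Theorem \ref{main} and Khasminskii's lemma give, for each $q'\ge1$,
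$$\sup_x\big(\E^x\e^{q'\sigma l_t}\big)^{1/q'}\le\exp\big(C_{q'}\varepsilon(t^{1-p/2}+t)\big).$$
These two bounds are the hypotheses under which \eqref{hsu} holds on a non-compact manifold \cite[Theorem 3.2.1]{Wbook}. H\"older's inequality now gives (ii).
\end{proof}

\begin{remark}
For compact $M$, part (i) is the hypothesis of the Harnack and $W_2$ inequalities in \cite[Theorems 2.6 and 2.7]{CTT}. The proof of the corollary uses $d\le9$ only through Theorem \ref{main}. So Theorem \ref{ten} shows that Theorem \ref{main} fails for $d\ge10$, for any exponent $p<2$.
\end{remark}

\section{A comparison theorem for the boundary measure}

\subsection{Statement and preliminaries}
In this section $d$ is arbitrary, $n>d$, and $M$ carries a smooth measure $\mu=\e^{-V}\mathrm{vol}$ with boundary measure $\mu_\partial=\e^{-V}\mathrm{area}$. The symbols $\int$, $\avg$ and $\dv$ refer to $\mu$, and $\int_\partial$ refers to $\mu_\partial$. Constants $c,C>0$ depend only on $d,n,\kappa$; further dependence is shown by subscripts. Open sets are relatively open in $M$, so compact support and membership in $H_0^1$ impose no condition on $\partial M$.

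Call an open set \emph{admissible at scale $R$} if on it $\Ric_n\ge-\kappa/R^2$, $\II\ge0$ and $\mathcal H\ge0$. Call $B=B(x,r)$ \emph{regular} if $100B$ is admissible at scale $r$. Put
$$\lambda(x,r)=\frac1r+\frac{\mu_\partial(B(x,r))}{\mu(B(x,r))}.$$

\begin{theorem}\label{comp}
Let $p>p_n=\frac12(1+\sqrt{n-1})$.
\begin{enumerate}[\rm(i)]
\item If $B(x,r)$ is regular, then $\lambda(x,r)\le C\lambda(x,r/2)$.
\item Let $\Omega\ne M$ be bounded and open, $b=\rho(\cdot,M\setminus\Omega)$ and $\lambda^\Omega(x)=\lambda(x,b(x)/200)$. Let $z\in\Omega$, and suppose that $\Omega$ is admissible at scale $R=b(z)$. Then for every $A\ge A_0(d,n,\kappa,p)$ there is $x\in\Omega$ with
$$b(x)=R/A,\qquad\rho(x,z)\le AR,\qquad\lambda^\Omega(x)\le A^p\lambda^\Omega(z)+C_{A,p}/R.$$
\item If $B(x,r)$ is regular, then $\lambda(x,t)\le C_p(r/t)^p\lambda(x,r)$ for $t\le r$.
\end{enumerate}
\end{theorem}

For a regular ball $B$, the Laplacian comparison $L\rho_y^2\le C$, $(\rho_y)_\nu\ge0$ holds weakly on $20B$, where $\rho_y=\rho(y,\cdot)$ and $y\in20B$. We use its usual consequences there \cite{LY,SC,St96}: volume doubling, the Sobolev and Poincar\'e inequalities (the latter also with the weight $(t-\rho_y)_+^2$), and Moser's mean value and weak Harnack inequalities. In particular, (i) implies that $\lambda$ takes comparable values on neighbouring balls of comparable radii well inside an admissible set. If $B=B(x,r)$ is regular, $r\ge1$, and $w>0$ solves $Lw=w$, $w_\nu=0$ on $B$, then
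\begin{equation}\label{LY}
|\nabla\log w|^2(x)\le1+C/r.
\end{equation}
This is the local Li--Yau inequality \cite{LY} for $\e^tw$, with parameter $1+1/r$.

Let $\top$ denote tangential parts on $\partial M$. Define the measure
\begin{align*}
\Gamma(f,f')={}&\big(\la\nabla^2f,\nabla^2f'\ra+\Ric_\infty(\nabla f,\nabla f')\big)\mu+\big(\II(\nt f,\nt f')+\mathcal Hf_\nu f'_\nu\big)\mu_\partial,
\end{align*}
and $\Gamma(f)=\Gamma(f,f)$. On a set admissible at scale $R$ we have
$$\Gamma^+(f):=\Gamma(f)+\kappa R^{-2}|\nabla f|^2\mu\ge c\big(|\nabla^2f|^2+(Lf)^2\big)\mu.$$
For any vector $e$ and real $a$, expanding $|\nabla^2f-a(g-e\otimes e)|^2\ge0$ and $(\la\nabla V,\nabla f\ra+(n-d)a)^2\ge0$ gives
\begin{equation}\label{point}
\Gamma^+(f)\ge\Big[2a\big(Lf-\nabla^2f(e,e)\big)-a^2\big(n-1+(|e|^2-1)^2\big)\Big]\mu.
\end{equation}

For a compactly supported field $X=F\nabla f'$, put
$$\mathcal Q(X,f)=\int F\,\vd\Gamma(f',f)+\int\nabla^2f(\nabla F,\nabla f').$$
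Integrating $\dv(\nabla_X\nabla f-(Lf)X)$ gives Reilly's formula \cite{Re} in the form
\begin{equation}\label{R1}
\mathcal Q(X,f)=\int Lf\,\dv X+\int_\partial\big(\la X,\nt f_\nu\ra+\la\nt X_\nu,\nt f\ra\big),
\end{equation}
where $X_\nu=\la X,\nu\ra$. For $f'=f$ it reads
\begin{equation}\label{R2}
\begin{aligned}
&\int F\,\vd\Gamma(f)-2\int_\partial F\la\nt f,\nt f_\nu\ra\\
&\quad=\int\big(F(Lf)^2+Lf\la\nabla F,\nabla f\ra-\nabla^2f(\nabla F,\nabla f)\big)+\int_\partial f_\nu\la\nt F,\nt f\ra.
\end{aligned}
\end{equation}
Below, $\chi$ denotes a smooth non-negative cut-off function.

\begin{lemma}\label{field}
Let $B$ be a regular unit ball with $\mu(B)=1$, and let $\beta\mu_\partial(B)\ge1$. There is a field $X=\chi\nabla v$, with $\chi\le1$ compactly supported in $4B$ and $|\nabla\chi|\le C$, such that $0\le X_\nu\le\beta$ and
$$c\le\int_\partial X_\nu\le C,\qquad\int\chi^2\vd\Gamma^+(v)+\int_{4B}|\nabla v|^2+\beta^{-1}\int_\partial|\nt X_\nu|^2\le C.$$
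\end{lemma}

\begin{proof}
For $1\le t\le4$ and any $\beta>0$, let
$$\Phi(\beta,t)=\min_{v\in H^1(tB)}\Big\{\int_{tB}(|\nabla v|^2+v^2)+\beta\int_{tB}(1-v)^2\vd\mu_\partial\Big\}\le C.$$
The minimizer is smooth in $tB$, with $0\le v\le1$, $Lv=v$ and $v_\nu=\beta(1-v)$. Testing with $1$ and $v$ gives $\Phi=\int_{tB}v=\int_{tB}v_\nu\,\vd\mu_\partial$. Testing with $v/(\Phi+v)$ gives $\int_{tB}|\nabla v|^2(\Phi+v)^{-2}\le1$. By H\"older's inequality, $f=(v^2+|\nabla v|^2)^{1/2}$ therefore satisfies $\|f\|_{L^{2/3}(tB)}\le C\Phi$.

Apply \eqref{R2} to $v$ with $F=\chi^2$. The last term is at most
$$2\|\nabla\chi\|_\infty\int_\partial\chi fv_\nu=2\|\nabla\chi\|_\infty\int\dv(\chi f\nabla v).$$
After absorbing the Hessian terms, we obtain
\begin{equation}\label{cacc}
\int\chi^2\vd\Gamma^+(v)+\beta\int_\partial\chi^2|\nt v|^2\le C(1+\|\nabla\chi\|_\infty^2)\int_{\operatorname{supp}\chi}f^2.
\end{equation}
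With the Sobolev inequality this is a reverse H\"older inequality for $f$. The usual interpolation and absorption give $\|f\|_{L^2((t-\delta)B)}\le C\delta^{-C}\Phi$. Using $v$ as a competitor, we find
$$\Phi(\beta/2,t-\delta)\le\tfrac12\Phi(\beta,t)+C\delta^{-C}\Phi(\beta,t)^2.$$
Iterate from $t=2$ with $\delta_j=1/(2j^2)$. If $\Phi(\beta,2)$ is small enough, then $2^j\Phi(2^{-j}\beta,1)\le2\Phi(\beta,2)<1$ for all $j$. The minimizers tend to $0$ in $H^1(B)$, so Fatou's lemma gives $\beta\mu_\partial(B)<1$. Under our hypothesis, therefore, $\Phi(\beta,2)\ge c$.

Now let $v$ be the minimizer for $t=4$, and let $\omega=\int_{3B}v_\nu\,\vd\mu_\partial$. For $\eta\le1/2$ put $y=(v-1+\eta)_+/\eta$. Test the equation with $\chi^4y/\eta$, where $1_{2B}\le\chi\le1_{3B}$. This gives
$$\frac12\int\chi^4|\nabla y|^2+\frac1{2\eta}\int\chi^4y^2\le\frac\omega\eta+C\int\chi^2y\le\frac\omega\eta+\frac1{4\eta}\int\chi^4y^2+C\eta.$$
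Also $\beta\int_{2B}(1-y)^2\vd\mu_\partial\le\omega/\eta$. Hence $c\le\Phi(\beta,2)\le C(\omega/\eta+\eta)$, and a small $\eta$ yields $\omega\ge c$. Take $X=\chi\nabla v$ with a new cut-off equal to $1$ on $3B$, and use \eqref{cacc}.
\end{proof}

\subsection{A thickness function}
Fix a bounded open set $\Omega$ and parameters $U\ge10$, $\beta>0$ and $s\in\{2^{-j}U^{-2}:j\ge0\}$. Put
$$a(u)=\frac{1-u/U}{1+u},\qquad\mathcal A(u)=\int_0^ua(t)\,\vd t.$$
Let $u=u_s$ minimize the convex functional
$$\int_\Omega\Big(\frac s2|\nabla u|^2-\mathcal A(u)\Big)+\frac\beta2\int_\Omega u^2\,\vd\mu_\partial$$
among $u\in H^1(\Omega)$ with $0\le u\le U$. Since $0$ is a subsolution and $U$ is a supersolution, $u$ is smooth and positive in $\Omega$ and solves
$$sLu=-a(u),\qquad su_\nu=-\beta u.$$
Define
$$E=s|\nabla u|^2,\qquad T=-\frac s2u^2,\qquad\tau=2\mathcal A(u)-ua(u).$$
Then $LT=ua(u)-E\le1$, $T_\nu=\beta u^2=-2\beta T/s$ and $|\nabla T|^2\le sU^2E\le E$. Moreover $\tau\ge0$ and $|\tau-2\log(1+u)|\le3$. One should think of $\tau$ as a truncated logarithm of the ratio $\mu/(\beta\mu_\partial)$ at a fine resolution.

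The field $2s(Xu)\nabla u+(2\mathcal A(u)-E)X$ has divergence
$$2s\la\nabla_{\nabla u}X,\nabla u\ra+(2\mathcal A(u)-E)\dv X.$$
Use this to evaluate the boundary integral of $\la X,\nt T_\nu\ra=-2su_\nu\la X,\nt u\ra$ in \eqref{R1}. The result is our basic identity:
\begin{equation}\label{key}
\begin{aligned}
\mathcal Q(X,T)={}&-\int\tau\dv X-2s\int\la\nabla_{\nabla u}X,\nabla u\ra\\
&+\int_\partial\Big[\big(2\mathcal A(u)+su_\nu^2-s|\nt u|^2\big)X_\nu+\la\nt X_\nu,\nt T\ra\Big].
\end{aligned}
\end{equation}
The second line vanishes when $X$ is tangent to $\partial M$.

Testing the equation with $\chi^2/u$ gives $\int\chi^2a(u)/u\le\beta\int_\partial\chi^2+s\int|\nabla\chi|^2$. Since $\e^{-\tau}\le C(a(u)/u+U^{-2})$, every regular ball $B(x,r)$ with $r\ge1/4$ and $B(x,2r)\subset\Omega$ satisfies
\begin{equation}\label{outer}
\avg_{B(x,r)}\e^{-\tau}\le C\big(\beta\lambda(x,2r)+U^{-2}\big).
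\end{equation}

In the next two lemmas $B$ is a regular unit ball with $100B\subset\Omega$. We normalize $\mu(B)=1$ and put $e_s(B)=s+\avg_{8B}E$. No constant depends on $\beta$ or $s$.

\begin{lemma}\label{fluct}
There is $\gamma\in(0,1)$, depending only on $d,n,\kappa$, such that
\begin{gather}
\int_{9B}E+\beta\int_{9B}u^2\vd\mu_\partial\le C,\qquad\sum_se_s(B)\le C_U,\qquad\int_{7B}E^2\le C_Ue_s(B)^\gamma,\label{f1}\\
\int_{5B}\vd\Gamma^+(T)+\frac\beta s\int_{5B}|\nt T|^2\vd\mu_\partial\le C+C\int_{7B}E^2.\label{f2}
\end{gather}
\end{lemma}

\begin{proof}
The first bound follows by testing with $\chi^2u$, since $ua(u)\le1$ and $sU^2\le1$. Inequality \eqref{f2} follows from \eqref{R2} with $f=T$ and $F=\chi^2$. Indeed, the boundary term on the left is $4\beta s^{-1}\int_\partial\chi^2|\nt T|^2$, and the one on the right is at most a quarter of this plus $s\beta\int_\partial u^4|\nabla\chi|^2\le C$.

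For the second bound take $1_{8B}\le\chi\le1_{9B}$, and let $I_s$ be the functional defining $u_s$ with the weight $\chi^2$ inserted. Then $|I_s(u_s)|\le C_U$. Convexity and the equation give
$$I_s(u_{2s})-I_s(u_s)\ge-s\int(u_{2s}-u_s)\la\nabla\chi^2,\nabla u_s\ra\ge-CU\sqrt s.$$
Hence $\frac s2\int\chi^2|\nabla u_{2s}|^2\le I_{2s}(u_{2s})-I_s(u_s)+CU\sqrt s$, and we sum over $s$.

For the third bound take a ball $B'$ of radius $\sqrt s$ centred in $7B$, and rescale it to unit radius and unit measure. Now $|Lu|\le1$, $u_\nu=-\beta'u$ with $\beta'>0$, and $E=|\nabla u|^2$. Let $e=\avg_{4B'}E$ and $\bar u=\avg_{4B'}u$. The Poincar\'e and mean value inequalities give
$$\sup_{2B'}u-\bar u\le Ct^{-C}\sqrt e+Ct^2,\qquad0<t\le1.$$
So $v=\sup_{2B'}u-u$ satisfies $\int_{2B'}v^{1/3}\le C_Ue^\gamma$ for some $\gamma\in(0,1)$. We may assume $v>0$ by adding a constant that tends to $0$.

Apply \eqref{R2} to $v$ with $F=\chi^4v^{1/3}$, where $1_{B'}\le\chi\le1_{2B'}$. The boundary term on the left is non-negative. Since $v_\nu\ge0$, the one on the right is at most
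$$\int_\partial Gv_\nu=\int\dv(G\nabla v),\qquad G=\tfrac23\chi^4v^{-2/3}E+C\chi^2v^{4/3}.$$
Put $P=\chi^2(|\nabla^2v|+E/v)$ and note that $\chi|\nabla v|\le C_U\sqrt P$. Expanding, we get
$$\int\chi^4v^{1/3}\Big(|\nabla^2v|^2-\frac{\nabla^2v(\nabla v,\nabla v)}v+\frac49\frac{E^2}{v^2}\Big)\le C_U\int_{2B'}v^{1/3}(1+P^{3/2}).$$
The form $x^2-xy+\frac49y^2$ is positive definite, so the left side is at least $c\int v^{1/3}P^2$. Hence
$$\int_{B'}E^2\le C_U\int v^{1/3}P^2\le C_U\int_{2B'}v^{1/3}\le C_Ue^\gamma.$$
Sum over a cover of $7B$ with bounded overlap and use Jensen's inequality.
\end{proof}

The next lemma is a converse to \eqref{outer}.

\begin{lemma}\label{inner}
If $\beta\mu_\partial(B)\ge1$ and $\beta\le\sqrt s/U$, then $\avg_B\tau\le C+C_Ue_s(B)$.
\end{lemma}

\begin{proof}
As $\tau\le C_U$, by \eqref{f1} we may assume $\int_{7B}E^2\le1$. Then \eqref{f2} and the Cauchy--Schwarz inequality give, for $X=F\nabla f$ compactly supported in $5B$,
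\begin{equation}\label{CS}
|\mathcal Q(X,T)|+\int E|\nabla X|\le C\Big(\int F^2\vd\Gamma^+(f)+\int(F^2+|\nabla F|^2)|\nabla f|^2\Big)^{1/2}.
\end{equation}

We first bound the oscillation of $\tau$. Let $x$ be the centre of $B$. Take $\chi$ smooth on $5B$, comparable to $5-\rho_x$, with $|\nabla\chi|\le C$. Let $\bar\tau$ be the mean of $\tau$ under $\chi^2\mu$, and let $I=\int\chi^2(\tau-\bar\tau)^2$. By the weighted Poincar\'e inequality there is $f$, smooth in $5B$, with
$$-\dv(\chi^2\nabla f)=\chi^2(\tau-\bar\tau),\qquad f_\nu=0,\qquad\int\chi^2|\nabla f|^2\le CI.$$
Then $\int\chi^4(Lf)^2\le CI$, and \eqref{R2} gives $\int\chi^4\vd\Gamma^+(f)\le CI$. Now \eqref{key} and \eqref{CS} with $X=\chi^2\nabla f$ give $I\le C\sqrt I$. In both steps one uses $(\chi-\delta)_+$ in place of $\chi$ and lets $\delta\to0$. Thus $\int_{4B}(\tau-\bar\tau)^2\le C$.

Next insert the field $X$ of Lemma \ref{field} into \eqref{key}. We have $su_\nu^2\le1$ and $2\mathcal A(u)\le1+u^2$. The last term of \eqref{key} is at most $C\sqrt s$ by \eqref{f2}. Therefore
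$$\bar\tau\int_\partial X_\nu\le\int\tau\dv X+C\le\int_\partial(2+u^2)X_\nu+C\le C,$$
where the last step uses $X_\nu\le\beta$ and \eqref{f1}. Hence $\bar\tau\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}\,{\rm(i)}]
Let $r=1$, $B=B(x,1)$ and $\Omega=100B$. We may assume $\mu_\partial(B)>0$, and we put $\beta=\mu(B)/\mu_\partial(B)$. By \eqref{f1} there is $s\ge c_U$ for which the error term in Lemma \ref{inner} is at most $1$. If $\beta>\sqrt s/U$, then $\lambda(x,1)\le C_U$. Otherwise $\avg_B\tau\le C$, and Jensen's inequality and \eqref{outer} give
$$c\le\avg_{B(x,1/4)}\e^{-\tau}\le C\big(\beta\lambda(x,1/2)+U^{-2}\big).$$
For a large fixed $U$ this yields $1/\beta\le C\lambda(x,1/2)$.
\end{proof}

\subsection{Transport across scales}
We now move mass from $z$ towards $M\setminus\Omega$ and follow the mean of $\tau$. Geodesics are replaced by a stationary form of entropic interpolation (cf.\ \cite{GT}). The integral Hessian bounds along the flow are in the spirit of \cite{CN}.

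\begin{lemma}\label{flow}
Let $\alpha\in(0,1/2)$, and let $\Omega,z,R$ be as in Theorem \ref{comp}\,{\rm(ii)}, with $R\ge R_0(d,n,\kappa,\alpha)$. Then there is a point $x_0$ with
$$c_1R^\alpha\le b(x_0)\le CR^\alpha,\quad\rho(x_0,z)\le R\log R+1,\quad\lambda(x_0,1)\le CR^{p_n}\lambda^\Omega(z)+C_{R},$$
where $c_1>0$ depends only on $d,n,\kappa$.
\end{lemma}

\begin{proof}
\emph{Step 1: the flow.} Let $O$ be the component of $\{b>1000\}$ containing $z$. Solve $Lw=w$ in $O$ with $w-1\in H_0^1(O)$, and put $h=-\log w$. Extended by $1$, the function $w$ is a supersolution. The weak Harnack inequality gives $h\le C$ where $b\le2000$. Then \eqref{LY}, and comparison with $\exp(c\sqrt{1+\rho_x^2})$ on the ball of radius $\min(b(x),R)/200$ about $x$, give
\begin{equation}\label{hb}
c\min(b,R)-C\le h\le Cb\quad\text{on }O.
\end{equation}

Put $t_0=R^\alpha$, $t_*=h(z)\in[cR,CR]$, $B^z=B(z,R/200)$ and $\ell=c_2R$. The small constant $c_2$ is fixed in Step 3. Let $f_0\le C/\mu(B^z)$ be a smooth probability density supported in $B(z,\ell/2)$, where $|h-t_*|\le\ell$. Solve $(1-L)w^*=f_0/w$ with $w^*\in H_0^1(O)$. On $O$ define
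\begin{gather*}
h^*=-\log w^*,\qquad q=ww^*,\qquad f=\tfrac12(h-h^*),\qquad Y=2q\nabla f,\\
H=Lh,\qquad H^*=Lh^*,\qquad\Sigma=\nabla h+\nabla h^*=-\nabla\log q.
\end{gather*}
Both $h$ and $h^*$ have zero normal derivative, and $\dv Y=-f_0$.

The set $W=\{t_0/4\le h\le t_*-2\ell\}$ is compact in $O$ and has distance at least $\ell/2$ from the support of $f_0$. By \eqref{LY} and \eqref{hb},
\begin{equation}\label{H}
H=|\nabla h|^2-1\le C/h,\qquad H^*=|\nabla h^*|^2-1\le C/h\qquad\text{on }W.
\end{equation}
From now on, functions $\eta,\xi,\zeta$ of one variable are evaluated at $h$. For $\eta\in C_c^\infty(t_0/4,t_*-2\ell)$, testing $\dv Y=-f_0$ with a primitive of $\eta$ gives
\begin{equation}\label{flux}
\int\eta\la Y,\nabla h\ra=\int_\R\eta(t)\,\vd t.
\end{equation}

Let $Z_t$ be the reflecting diffusion generated by $L-2\nabla h$, killed on leaving $O$ and started with law $f_0\mu$. Its occupation measure is $q\mu$. The process $\Psi(h(Z_t))$ has drift $\Psi''|\nabla h|^2-\Psi'(1+|\nabla h|^2)$, which is at most $-\Psi'$ when $\Psi'=\e^{-|\cdot-t|}$. So, from any starting point, the expected time that $h(Z_t)$ spends in a unit interval is at most $C$.

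\emph{Step 2: estimates on shells.} For $t\in[t_0/2,t_*-3\ell]$ let $S_t=\{|h-t|\le ct\}$, with $c$ so small that the shell of triple width lies in $W$. By Step 1, $q\mu$ has mass at most $Ct$ on the larger shell. Integrate the identity $Lq=q(|\Sigma|^2-H-H^*)$ against a bump function $\eta$ at scale $t$. The left side is $\int qL\eta=O(1)$, so \eqref{H} gives
$$\int\eta\,q\big(|\Sigma|^2+|H|+|H^*|\big)\le C.$$
Bochner's formula and \eqref{H} give $\int F\vd\Gamma(h)=-\int\la\frac12\nabla F+F\nabla h,\nabla H\ra$, and likewise for $h^*$. Take $F=\eta q$ and use $\nabla q+2q\nabla h=Y$ and $\nabla q+2q\nabla h^*=-Y$. We obtain
\begin{equation}\label{boch}
\begin{aligned}
2\int\eta q\,\vd\Gamma(h)&=\int H\big(\dv(q\nabla\eta)+\la Y,\nabla\eta\ra\big),\\
2\int\eta q\,\vd\Gamma(h^*)&=\int H^*\big(\dv(q\nabla\eta)-\la Y,\nabla\eta\ra\big).
\end{aligned}
\end{equation}
For a narrower bump function the right sides are $O(1/t)$. Put
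$$G_1=|\nabla^2h|+|\nabla^2h^*|+|H|+|H^*|+1/h,\qquad G_2=|\Sigma|+|H|+1/h.$$
We have shown that
\begin{equation}\label{shell}
\int_{S_t}q\le Ct,\qquad\int_{S_t}qG_1^2\le C/t,\qquad\int_{S_t}qG_2^2\le C.
\end{equation}
Summing a geometric series, we see that the integral of $qG_1G_2$ over all the shells is at most $C$. Note that $\la Y,\nabla h\ra=q(2+O(G_2))$. Also $\dv(q\nabla\eta)=O(qG_2)$ whenever $|\eta'|+t|\eta''|\le C$.

Choose $\zeta$ supported in $[t_0/2,t_*-3\ell]$, equal to $\sqrt t$ on $[t_0,t_*-4\ell]$, with $|\zeta^{(j)}|\le Ct^{1/2-j}$ for $j\le2$. Use \eqref{boch} with $\eta=\zeta^2$. Since $\Gamma^+(f)\le\frac12(\Gamma^+(h)+\Gamma^+(h^*))$ and $\int\zeta^2q\le CR^2$, we get
$$\int\zeta^2q\,\vd\Gamma^+(f)\le\int q\eta'Lf+C.$$
Furthermore $\nabla^2f(\nabla h,\nabla h)=\frac14\la\nabla h,\nabla(H+H^*)\ra+O(G_1G_2)$. An integration by parts shows that its integral against $q\eta'$ is $O(1)$. Therefore
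\begin{equation}\label{index}
\int\zeta^2q\,\vd\Gamma^+(f)\le\int2\zeta\zeta'q\big(Lf-\nabla^2f(\nabla h,\nabla h)\big)+C.
\end{equation}
In the same way \eqref{flux} and \eqref{shell} give
\begin{equation}\label{logs}
\int_{\{t_0\le h\le t_*-4\ell\}}\frac qh\le\frac12\log R+C,\qquad\int q\zeta'^2(n-1+H^2)\le\frac{n-1}8\log R+C.
\end{equation}

\emph{Step 3: the two ends.} Let $\xi$ increase from $0$ to $1$ on $[t_0,2t_0]$, decrease back to $0$ on $[t_*-5\ell,t_*-4\ell]$, and be constant elsewhere, with $|\xi^{(j)}|\le Ct^{-j}$ for $j\le2$. Let $\pi_0$ and $\pi_1$ be the parts of $2|\xi'|q\mu$ corresponding to these two intervals. By \eqref{flux} and \eqref{shell}, each has mass $1+O(t_0^{-1/2})$, and in total variation
\begin{equation}\label{ends}
\dv(\xi Y)\,\mu=\pi_0-\pi_1+O(t_0^{-1/2}).
\end{equation}

We claim that, after removing mass $O(1/R)$, the measure $\pi_1$ is supported in $B^z$ and has density at most $C/\mu(B^z)$. On $B^z$ the process $(1+\rho_z^2(Z_t))^{1/2}$ has bounded diffusion coefficient and drift at most $C$. For small $c_2$, Doob's inequality shows that $Z$ leaves $B^z$ before time $10\ell$ with probability $O(1/R)$. Since $\e^{t+h(Z_t)}$ is a supermartingale, $Z$ visits $\{h\ge t_*-5\ell\}$ after time $10\ell$ with probability at most $\e^{-4\ell}$. By Step 1 and the strong Markov property, the time spent after either event contributes $O(1/R)$ to $\pi_1$. The process killed on leaving $B^z$ has forward operator $L+2\nabla h+2H$, and $H\le C/R$ there. So up to time $10\ell$ its density is at most $C\|f_0\|_\infty$. This proves the claim.

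Now integrate $\min\{1,\rho_z/(R\log R)\}$ against \eqref{ends}. As $\int\xi|Y|\le CR$, we find
\begin{equation}\label{far}
\pi_0(\rho_z\ge R\log R)\le C/\log R.
\end{equation}

\emph{Step 4: the change of $\tau$.} Cover $\{t_0\le h\le t_*-4\ell\}$ by unit balls $B_j$ whose centres form a maximal $1$-separated subset of it. On each $B_j$ the function $q$ is constant up to a bounded factor. So the numbers $q_j=\mu(B_j)\sup_{B_j}q$ satisfy $\sum q_j\le CR$. Call $B_j$ \emph{near} if it meets $\{t_0\le h\le2t_0\}\cap B(z,R\log R)$. Near balls exist by \eqref{far}. Let $\Lambda_0$ be the least value of $\mu_\partial(B_j)/\mu(B_j)$ among them, and let $x_0$ be the centre of a ball attaining it. By \eqref{hb}, it remains to prove
\begin{equation}\label{goal}
\Lambda_0\le CR^{p_n}\lambda^\Omega(z)+C_R.
\end{equation}

Assume $\Lambda_0>0$, and take the thickness function on $\Omega$ with $U=R^{p_n}$ and $\beta=1/\Lambda_0$. Given $\delta>0$, \eqref{f1} provides $s\in[c_{R,\delta},\delta]$ with $\sum_jq_je_s(B_j)\le\delta$. Write $o(1)$ for any quantity bounded by $C_R\delta^{\gamma/2}$. Lemma \ref{fluct} shows that, on $\bigcup B_j$,
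$$\|E\|_{L^2(q\mu)}+\|\nabla T\|_{L^2(q\mu)}+\beta\int_\partial qu^2|\nt T|=o(1),\qquad\|\nabla^2T\|_{L^2(q\mu)}\le C_R.$$
If $X_1$ is tangent to $\partial M$ and $X_2$ has compact support, then
$$\int\nabla^2T(X_1,X_2)=-\int\la\nabla T,\nabla_{X_1}X_2+(\dv X_1)X_2\ra.$$
By \eqref{H} and \eqref{shell}, this is $o(1)$ for $(X_1,X_2)=(\nabla f,\nabla(\xi q))$ and for $(X_1,X_2)=(\nabla h,\xi qh^{-1}\nabla h)$. Now use, in turn, \eqref{key} with $X=\xi q\nabla f$, then \eqref{R2} with $(LT)^2\le1+E^2$, and then $LT\le1$. We obtain
\begin{equation}\label{three}
\begin{gathered}
\int\xi q\,\vd\Gamma^+(f,T)=-\frac12\int\tau\dv(\xi Y)+o(1),\\
\int\frac{\xi^2q}h\,\vd\Gamma^+(T)\le\int\frac{\xi^2q}h+o(1),\\
\int\frac{\xi q}h\big(LT-\nabla^2T(\nabla h,\nabla h)\big)\le\int\frac{\xi q}h+o(1).
\end{gathered}
\end{equation}

Put $m=\frac12\sqrt{n-1}$. At each point apply \eqref{point} to $\zeta f-m\xi h^{-1/2}T$, with both coefficients frozen at that point, and with $a=\zeta'$ and $e=\nabla h$. This gives
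\begin{align*}
2m\xi\,\Gamma^+(f,T)\le{}&\zeta^2\Gamma^+(f)-2\zeta\zeta'\big(Lf-\nabla^2f(\nabla h,\nabla h)\big)\mu+\frac{m^2\xi^2}h\Gamma^+(T)\\
&+\Big[\frac{m\xi}h\big(LT-\nabla^2T(\nabla h,\nabla h)\big)+\zeta'^2(n-1+H^2)\Big]\mu.
\end{align*}
Integrate against $q$ and use \eqref{index}, \eqref{logs} and \eqref{three}:
$$-m\int\tau\dv(\xi Y)\le\tfrac12(2m^2+m)\log R+C+o(1).$$
Since $m+\frac12=p_n$ and $0\le\tau\le C\log R$, \eqref{ends} yields
\begin{equation}\label{change}
\int\tau\,\vd\pi_1-\int\tau\,\vd\pi_0\le p_n\log R+C+o(1).
\end{equation}

\emph{Step 5: conclusion.} Fix $\delta$, depending on $R$, so that the term $o(1)$ in \eqref{change} and $C_U\delta$ are at most $1$. If $\beta>\sqrt s/U$, then $\Lambda_0\le C_R$ and we are done. Otherwise Lemma \ref{inner} applies to every near ball. These balls have $\sum q_j\le Ct_0$, and $\pi_0\le Cq\mu/t_0$. Together with \eqref{far}, this gives $\int\tau\,\vd\pi_0\le C$. By \eqref{change}, the claim in Step 3, Jensen's inequality, \eqref{outer} and part (i),
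$$cR^{-p_n}\le\avg_{B^z}\e^{-\tau}\le C\big(\lambda^\Omega(z)/\Lambda_0+R^{-2p_n}\big).$$
For large $R$ this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}\,{\rm(ii)} and {\rm(iii)}]
For (ii), rescale the metric so that $R/A=c_1R^\alpha$, and take $x_0$ from Lemma \ref{flow}. Let $x$ be the point with $b(x)=R/A$ on a shortest path from $x_0$ to $M\setminus\Omega$. Repeated use of (i) gives $\lambda^\Omega(x)\le CR^{C\alpha}\lambda(x_0,1)$. Choose $\alpha$ with $p_n+C\alpha<(1-\alpha)p$. For large $A$ the assertion follows.

For (iii), fix $p'\in(p_n,p)$ and let $R\le R_1:=\min\{r/A,\sup\rho_x\}$. Apply (ii), with exponent $p'$, to $\Omega=B(x,3AR)\setminus\{x\}$ and a point $z$ with $\rho(x,z)=R$. The resulting point lies within $AR$ of $z$, so its distance to $x$ is $R/A$. By (i),
$$\lambda(x,R/A)\le CA^{p'}\lambda(x,R)+C_{A,p'}/R.$$
Fix $A$ with $CA^{p'}\le A^p$ and iterate. Since $p>1$, we get $\lambda(x,t)\le C_p(R_1/t)^p\lambda(x,R_1)$ for $t\le R_1$. For $R_1\le t\le r$, either $t\ge r/A$ or $B(x,t)$ has full measure. In both cases $\lambda(x,t)\le C_p(r/t)\lambda(x,r)$.
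\end{proof}

\section{Construction of the function $\phi$}

By Lemma \ref{conf}, the construction of $\phi$ is complete once Theorem \ref{main} is proved.

\begin{proof}[Proof of Theorem \ref{main}]
Scale so that $R=1$; then $\sigma\le\varepsilon$. Fix $n>d$ with $p_n<p$. We shall choose a large constant $A\ge10$, and then small constants $\delta$, $\theta_0$ and $\varepsilon_0$, in this order.

Suppose that Lemma \ref{conf} applies, with some $S\le2$, on a neighbourhood of a compact set $\overline\Omega$. Cutting off $\psi$ outside $\overline\Omega$ gives a complete weighted manifold in which $\Omega$ is admissible at scale $10S$, with $100(4\kappa+1)$ in place of $\kappa$. We then say that $\Omega$ is \emph{convexified}. Distances change by a factor at most $1.01$, and measures, time and local time by bounded factors. Below, $\lambda$ refers to the original metric and volume. By Theorem \ref{comp}\,(i), it is comparable to the new $\lambda$ on balls well inside $\Omega$.

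\emph{Step 1: the regularity radius.} Put
$$r(x)=\sup\{r\le2:\ \sigma k(B(x,r),r^2)\le\delta\}.$$
This function is positive since $M$ is smooth, and $1$-Lipschitz since $k$ is monotone. For $r<r(x)$ the ball $B(x,r)$ can be convexified. The Laplacian comparison and It\^o's formula then give
\begin{equation}\label{exit}
\mathbb P^x\big(\mathsf T_{B(x,r)}\le cr^2\big)\le1/2.
\end{equation}
Suppose that $r(\cdot)>r$ on a bounded open set $\Omega$. The strong Markov property gives $\sigma k(\Omega,cr^2)\le\delta+\frac12\sigma k(\Omega,cr^2)$. As $k(\Omega,\cdot)$ is finite and subadditive,
\begin{equation}\label{glue}
\sigma k(\Omega,t)\le C\delta(1+t/r^2).
\end{equation}

\emph{Step 2: from area to local time.} Suppose that the $r$-neighbourhood of a bounded open set $O$ is convexified, with $S\ge r$. The heat kernel of the new structure, killed outside $O$, is a subsolution of mass at most $1$. By the mean value inequality, its integral over $\partial M$ at time $t\le cr^2$ is at most $C\sup_{y\in O}\lambda(y,\sqrt t)$. Now use Theorem \ref{comp}\,(iii) and integrate in $t$, which is possible because $p<2$. With subadditivity, this gives
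\begin{equation}\label{kato}
k(O,t)\le Cr^pt^{1-p/2}\sup_{y\in O}\lambda(y,r/1000),\qquad t\le16r^2.
\end{equation}

\emph{Step 3: descent.} Put $\theta(x)=\sigma r(x)^2\lambda(x,r(x)/1000)$. We claim that
\begin{equation}\label{gap}
\theta(z)>\theta_0\quad\text{whenever }r(z)<2.
\end{equation}
Suppose instead that $r=r(z)<2$ and $\theta(z)\le\theta_0$. Let
$$\Omega=\{x:r(x)>r/A\}\cap B(z,A^2r),\qquad b=\rho(\cdot,M\setminus\Omega).$$
Then $b(z)\ge r/2$. If $A^2\delta$ is small, \eqref{glue} shows that $\Omega$ can be convexified with $S=r$.

If $b(z)\ge3r$, apply \eqref{kato} to $O=B(z,2r)$ and its $r/2$-neighbourhood. By Theorem \ref{comp}\,(i), $\sigma k(O,4r^2)\le C\theta_0\le\delta$, which contradicts the definition of $r(z)$. So $b(z)<3r$.

Take the point $x$ given by Theorem \ref{comp}\,(ii). It satisfies $r/(3A)\le b(x)\le4r/A$ and $\rho(x,z)\le4Ar$. Its nearest point in $M\setminus\Omega$ therefore lies in $B(z,A^2r)$, and hence $r/A<r(x)\le5r/A\le r/2$. Parts (i) and (ii) give
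$$\theta(x)\le CA^{p-2}\theta(z)+C_A\sigma,$$
with $C$ independent of $A$. Choose $A$ so that $CA^{p-2}\le1/2$. Then $\theta(x)\le\theta_0$ if $\varepsilon_0$ is small.

We may thus repeat the argument from $x$. This produces a Cauchy sequence along which $r(\cdot)\to0$. That is impossible, since $M$ is complete and $r(\cdot)$ is positive and continuous. So \eqref{gap} holds.

\emph{Step 4: covering.} Suppose that $r(\cdot)<2$ on some ball $B(x,1)$. For $y$ in this ball put $B^y=B(y,r(y)/1000)$. If $\varepsilon_0$ is small, \eqref{gap} and doubling give
$$|5B^y|\le C|B^y|\le C\sigma\theta_0^{-1}|\partial M\cap B^y|.$$
By Vitali's covering lemma and {\bf(B)},
$$|B(x,1)|\le C\sigma\theta_0^{-1}|\partial M\cap B(x,2)|\le C\varepsilon\theta_0^{-1}|B(x,1)|.$$
This is false for small $\varepsilon_0$. So each unit ball contains a point with $r(\cdot)=2$, and $r(\cdot)\ge1$ on $M$.

Now \eqref{exit} implies non-explosion, and by \eqref{glue} every bounded open set can be convexified with $S=1$. Doubling and {\bf(B)} give $\lambda(y,1/1000)\le C\Lambda$ for all $y$. Letting $O$ increase to $M$ in \eqref{kato} completes the proof.
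\end{proof}

\section{Examples in dimension $d\ge10$}

The examples consist of two thin horns joined by a neck. As in the metric horns of Cheeger and Colding \cite{CC}, a collapsed sphere supplies the radial Ricci curvature.

\begin{proof}[Proof of Theorem \ref{ten}]
Let $k=d-2\ge8$. We choose small parameters $a$, $\gamma$, $\delta$ and $\eta$ in this order, with $1/\gamma=2m$ an even integer. For $r\in\R$ put
$$z=r^2+a^2,\qquad J=z^{1/4},\qquad F=z\big(1+\log(z/a^2)\big).$$
Then $J''/J=(3a^2-z)/(4z^2)$ and $F''=2\log(z/a^2)+O(1)$. Hence
\begin{equation}\label{ode}
F''+kFJ''/J=(2-k/4)\log(z/a^2)+O(1)\le C_0,
\end{equation}
where $C_0>0$ is independent of $a$. This is the only place where $k\ge8$ is used.

\emph{The base.} Give $\R\times\mathbb S^k$ the metric $g_0=\vd r^2+j^2g_S$, where $j=\delta J$ and $g_S$ is the unit round metric. Let $\varphi(r)$ be smooth, even and convex, zero exactly on $[-1,1]$, with $\varphi(2)>1$. Let $x_1$ be a coordinate function on $\mathbb S^k$, and put $\psi=x_1-\varphi(r)$. Then $N=\{\psi\ge0\}$ is a smooth compact domain. Since $\varphi'j'\ge0$, on $N$ we have
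\begin{align*}
\nabla^2\psi&=-(\varphi''+2\varphi'j'/j)\,\vd r^2-(x_1+\varphi'jj')g_S-2(j'/j)\,\vd r\,\vd\psi\\
&\le-\psi g_S-2(j'/j)\,\vd r\,\vd\psi.
\end{align*}
Let $\omega=F\psi^\gamma$. Completing the square in $\vd\psi/\psi$ gives, in the interior of $N$,
$$\frac{\nabla^2\omega}\omega\le\Big[\frac{F''}F+\frac\gamma{1-\gamma}\Big(\frac{F'}F-\frac{J'}J\Big)^2\Big]\vd r^2-(\gamma-C_a\delta^2)g_S.$$
The Ricci tensor of $g_0$ is $-k(J''/J)\vd r^2+(k-1+O(\delta^2))g_S$. Put
$$S=(kJ''/J+\gamma)\,\vd r^2+\tfrac\gamma2g_S.$$
For $\gamma$ and then $\delta$ small, \eqref{ode} shows that
\begin{equation}\label{base}
\Ric_{g_0}+S>0,\qquad\operatorname{tr}_{g_0}S>0,\qquad\nabla^2\omega+\omega S\le(C_0+1)g_0.
\end{equation}

\emph{The manifold.} Near $N\times\{0\}$ consider the metric $g=g_0-y^2S+\vd y^2$. At $y=0$ its Ricci tensor is $\Ric_{g_0}+S+(\operatorname{tr}S)\vd y^2>0$. Define
$$M=\{G\le0\},\qquad G=(y/\eta)^{2m}-F^{2m}\psi.$$
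This is the smooth compact domain $\{|y|\le\eta\omega\}$ over $N$, and it has $\Ric>0$ for small $\eta$.

Let $(v,v_y)$ be a unit tangent vector of $\partial M$ at a point with $\omega>0$, so that $v_y=\pm\eta\,\vd\omega(v)$. We have $\nabla_g^2y=-yS$. The Hessians of $F^{2m}\psi$ for $g$ and for $g_0$ differ on this vector by $O(|yv_y|+y^2)$. The terms in $\vd\omega(v)^2$ cancel, and we obtain
$$\nabla_g^2G\big((v,v_y),(v,v_y)\big)=-2m\,\omega^{2m-1}(\nabla^2\omega+\omega S)(v,v)+O(\eta\omega|v_y|+\eta^2).$$
Here and in the rest of this paragraph, constants may depend on $a,\gamma,\delta$ but not on $\eta$. Since $|v_y|\le\min\{1,C\eta\omega^{1-2m}\}$, the error is $o(\eta)$ uniformly. Moreover $|\nabla G|\ge\max\{c,2m\omega^{2m-1}/\eta\}$. By \eqref{base} and continuity, $\II\ge-\sigma$ on all of $\partial M$, with $\sigma=(C_0+2)\eta$, once $\eta$ is small.

\emph{The estimates.} From now on $C$ depends only on $d$. For small $\delta$ and $\eta$, every point of $M$ is close to the segment $\{x_1=1,\ y=0\}$, so $D\le C$. The set $\{1/2\le|r|\le1,\ x_1\ge1/2\}$ fills a definite fraction of $N$, and $\omega\ge c\log(1/a)$ on it. Therefore
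$$\lim_{\eta\to0}\sigma\frac{|\partial M|}{|M|}=(C_0+2)\frac{|N|}{\int_N\omega}\le\frac C{\log(1/a)}.$$
The function $\max\{-1,\min\{1,r/a\}\}$ is odd in $r$, so it has mean zero on $M$. Its gradient is supported where $|r|\le a$, and there $\omega\le Ca^2$ and $J\le C\sqrt a$. Its Rayleigh quotient gives $\limsup_{\eta\to0}\lambda_1(M)\le Ca^{1+k/2}$. Letting $a\to0$ proves the theorem.
\end{proof}

\end{document}
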